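\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator*{\hocolim}{hocolim}
\def\hTop{\mathbf{hTop}}
\def\vP{\vec{P}}
\def\vT{\vec{T}}
\def\vH{\vec{H}}
\def\vI{\vec{I}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cQ{\mathcal{Q}}

\title{Stable components and the decision problem for natural homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

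\begin{document}

\begin{abstract}
Natural homology assigns to a directed space a diagram of abelian groups, and two such diagrams are compared by bisimilarity. We prove that bisimilarity of natural homology with integer coefficients is decidable for all finite pre-cubical sets with no loops. Decidability was known for Euclidean complexes and real or rational coefficients. The proof divides the pairs of points into finitely many stable components, which leads to a computable finite model of the diagram of directed path spaces. We also show that, in every degree $n\geq 2$, the problem is PSPACE-hard, and that it becomes undecidable when loops are allowed.
\end{abstract}

\maketitle

\section{Introduction}

A concurrent program can be represented by a pre-cubical set $K$, with one $n$--cube for every $n$ actions that may run simultaneously \cite{FGHMR}. The geometric realization $|K|$ is a directed space \cite{Gr}, and the executions leading from a state $x$ to a state $y$ form the space $\vP(x,y)$ of directed paths. One would like to compare two programs by comparing these spaces, together with the way they change when $x$ moves to the past and $y$ moves to the future.

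Natural homology, introduced by Dubut, Goubault and Goubault-Larrecq \cite{DGG}, records this information. In degree $n$, it is a diagram $\vH_n(|K|)$ that consists of the groups $H_{n-1}(\vP(x,y))$ and of the homomorphisms induced by extending paths at both ends. The diagram is usually uncountable, and it is considered up to \emph{bisimilarity} (Definition \ref{d:Bisim}). The basic algorithmic problem of the theory is the following: given finite pre-cubical sets $K$ and $K'$, decide whether $\vH_n(|K|)$ and $\vH_n(|K'|)$ are bisimilar.

A solution is known under two restrictions. If $K$ is a Euclidean complex, i.e., a finite union of cubes of the integer lattice, then its natural homology is bisimilar to a finite diagram built from sequences of cubes \cite{DGG,DubutPhD}. Gaucher \cite{Gaucher} proved an analogous discretization theorem for globular complexes. Next, Dubut \cite{DubutPhD,DubutBis} showed that bisimilarity of finite diagrams of real or rational vector spaces is decidable, by a reduction to the existential theory of the reals. The existential theory of the integers is undecidable, and he left the case of abelian groups open.

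The restriction to Euclidean complexes is essential for that method. Dubut \cite{DubutPhD} considered four squares, directed to the right and upwards, in which the two edges labeled $e$ are glued together:
\begin{equation}\label{e:Dubut}
\begin{tikzpicture}[scale=1.2,baseline=1cm]
\foreach \a/\b/\t in {0/0/A,0/1/B,1/0/C,2/0/D}{
  \draw[thick,fill=black!7] (\a,\b) rectangle ++(1,1);
  \node at (\a+0.5,\b+0.5) {$\t$};
}
\node[above] at (0.5,2) {$e$};
\node[below] at (2.5,0) {$e$};
\end{tikzpicture}
\end{equation}
Take interior points $x=(x_1,x_2)$ of $A$ and $y=(y_1,y_2)$ of $D$. A directed path from $x$ to $y$ can cross $B$ if and only if $x_1\leq y_1$, and it can cross $C$ if and only if $x_2\leq y_2$. Hence $\vP(x,y)$ has zero, one or two components, and the cubes containing $x$ and $y$ do not determine its homology.

The same example makes the classical component category infinite, and Ziemia\'nski \cite{ZStable} introduced stable components to repair this. His idea is to stop asking that a motion inside a component preserve all path spaces. It has to preserve them only when the other endpoint lies far enough in its own component. For pre-cubical sets, he verifies this by applying one reparametrization of $[0,1]$ to all coordinates of all cubes. The decision problem is not considered in \cite{ZStable}, and stable path spaces alone cannot solve it: in (\ref{e:Dubut}) they see only the case of two components.

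We apply his idea to pairs of points. Two pairs belong to the same stable component if each of them, extended far enough, becomes a reparametrization of the other. His deformation argument shows that the path spaces within one component are canonically equivalent (Theorem \ref{t:Components}). This matches bisimilarity, which likewise allows a move to be answered by a longer one. We obtain the following results.
\begin{itemize}
\item For every finite pre-cubical set with no loops, the diagram of path spaces is bisimilar, in the homotopy category, to a computable diagram of finite complexes over a finite poset (Theorem \ref{t:Model}).
\item Bisimilarity of diagrams of finitely generated abelian groups over finite posets is decidable (Theorem \ref{t:Diagrams}). Consequently, bisimilarity of integral natural homology is decidable, in every degree, for all finite pre-cubical sets with no loops (Theorem \ref{t:Main}).
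\item For every $n\geq 2$, comparing $\vH_n(|K|)$ with the natural homology of a point is PSPACE-hard for finite $K$ with no loops, and undecidable for arbitrary finite $K$ (Theorem \ref{t:Lower}).
\end{itemize}
Thus, both restrictions can be removed, while the absence of loops cannot be dropped. We do not settle the case of degree $n=1$ in the presence of loops.

Some further ingredients are borrowed. Sorting pairs of points by the order of their coordinates is due to Raussen \cite{RPair}, who used it to construct pair component categories; Section \ref{s:Components} is close to his work. The arithmetic step in Section \ref{s:Diagrams} is an algorithm of Grunewald and Segal \cite{GS}. Section \ref{s:Loops} uses Post's description of machines by rewriting rules \cite{Post}, and a periodicity problem of the kind studied in \cite{KO}.

\section{Preliminaries}

\subsection*{Directed spaces}

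A \emph{d-space} \cite{Gr} is a topological space $X$ with a set of paths, called \emph{d-paths}, that contains the constant paths and is closed under concatenation and non-decreasing reparametrization. A \emph{d-map} is a continuous map that preserves d-paths. We give the set $\vP(x,y)$ of d-paths from $x$ to $y$ the compact-open topology, and we write $x\leq y$ if it is non-empty. By $\hTop$ we mean the category of spaces with the weak homotopy equivalences inverted.

\begin{df}
A \emph{pair} in $X$ is $p=(x,y)$ with $x\leq y$. An \emph{extension} $e:(x,y)\to(x',y')$ is an element
\[
e=([\alpha],[\beta])\in\pi_0\vP(x',x)\times\pi_0\vP(y,y').
\]
Pairs and extensions form a category $\cE(X)$. The \emph{diagram of path spaces} of $X$ is the functor $\vP:\cE(X)\to\hTop$ that sends $e$ to the class of the map $\vP(\alpha,\beta):\omega\mapsto\alpha*\omega*\beta$.
\end{df}

A d-map $\Phi:X\to X$ acts on pairs and on extensions. It induces maps $\Phi_*:\vP(p)\to\vP(\Phi p)$, and
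\begin{equation}\label{e:Natural}
\Phi_*\circ\vP(e)=\vP(\Phi e)\circ\Phi_*.
\end{equation}

\subsection*{Pre-cubical sets}

A \emph{pre-cubical set} $K$ consists of sets $K[m]$ of $m$--cubes, $m\geq0$, and of face maps $d_i^\varepsilon:K[m]\to K[m-1]$, where $1\leq i\leq m$ and $\varepsilon\in\{0,1\}$, such that $d_i^\varepsilon d_j^\eta=d_{j-1}^\eta d_i^\varepsilon$ for $i<j$. Its realization $|K|$ is glued from cubes $[0,1]^m$. The d-paths of $|K|$ are the finite concatenations of paths that lie in one cube and are non-decreasing in each coordinate. Every point of $|K|$ can be written uniquely as $[c;s_1,\dots,s_m]$ with $0<s_i<1$. We call $c$ its \emph{carrier} and the numbers $s_i$ its \emph{coordinates}. The points with carrier $c$ form the open cube $U_c$. We say that $K$ \emph{has no loops} if it has no non-empty closed directed edge path.

\begin{prp}[cf.\ {\cite[Section 5]{ZStable}}]\label{p:Convex}
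If $K$ has no loops, then a d-path with both endpoints in $U_c$ stays in $U_c$. In particular, all directed loops in $|K|$ are constant.
\end{prp}
\begin{proof}
A d-path changes its carrier finitely many times. At each change, both the initial and the final vertex of the carrier move along directed edge paths, at least one of which is non-empty. Returning to an earlier carrier would therefore produce a loop in $K$.
\end{proof}

Cutting each $m$--cube into $N^m$ equal cubes gives a pre-cubical set $\sd_NK$, whose realization we identify with $|K|$. Its vertices are the points with all coordinates in $\frac1N\Z$. If $K$ has no loops, then neither has $\sd_NK$.

A \emph{cube chain} from a vertex $v$ to a vertex $w$ is a sequence $\mathbf c=(c_1,\dots,c_k)$ of cubes of positive dimensions that starts at $v$, ends at $w$, and in which the final vertex of $c_i$ is the initial vertex of $c_{i+1}$. The empty chain is allowed if $v=w$. A cube chain is the same as a map $\square^{\mathbf c}\to K$ from a wedge of standard cubes placed in series. The morphisms of the category $\Ch(K;v,w)$ of cube chains are the maps of wedges over $K$ that preserve the two extreme vertices. Let $\vP(\square^{\mathbf c})$ be the space of d-paths between these two vertices.

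\begin{thm}[Ziemia\'nski \cite{ZChains}]\label{t:Chains}
For every pre-cubical set $K$ and all vertices $v,w$, the canonical maps
\[
|\Ch(K;v,w)|\longleftarrow\hocolim_{\mathbf c\in\Ch(K;v,w)}\vP(\square^{\mathbf c})\longrightarrow\vP(v,w)
\]
are weak homotopy equivalences.
\end{thm}

In \cite{ZChains} the middle term is formed from paths parametrized by length. This makes no difference, as the spaces assigned to the wedges are contractible in both versions. We need three consequences.
\begin{enumerate}[\normalfont (a)]
\item Every component of $\vP(v,w)$ contains an edge path, since every cube chain receives a morphism from a chain of edges.
\item Let $\alpha$ be an edge path ending at $v$, and $\beta$ an edge path starting at $w$. Under the equivalences above, $\vP(\alpha,\beta)$ corresponds to the functor $\mathbf c\mapsto\alpha\mathbf c\beta$. Indeed, the concatenation maps $\vP(\square^{\mathbf c})\to\vP(\square^{\alpha\mathbf c\beta})$ are natural in $\mathbf c$.
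\item If $K$ is finite and has no loops, then $|\Ch(K;v,w)|$ is a finite complex that can be computed from $K$. Indeed, the category is finite, and its non-identity morphisms decrease the number of cubes.
\end{enumerate}

\subsection*{Natural homology}

\begin{df}[\cite{DGG}]\label{d:Bisim}
Let $F:\cC\to\cA$ and $F':\cD\to\cA$ be functors on small categories. A \emph{bisimulation} between them is a set $B$ of triples $(c,\eta,d)$, where $\eta:F(c)\to F'(d)$ is an isomorphism, such that:
\begin{enumerate}[\normalfont (a)]
\item every object of $\cC$ and every object of $\cD$ occurs in some triple;
\item for all $(c,\eta,d)\in B$ and $i:c\to c'$, there are $j:d\to d'$ and $(c',\eta',d')\in B$ with $\eta'F(i)=F'(j)\eta$;
\item for all $(c,\eta,d)\in B$ and $j:d\to d'$, there are $i:c\to c'$ and $(c',\eta',d')\in B$ with $\eta'F(i)=F'(j)\eta$.
\end{enumerate}
The diagrams are \emph{bisimilar} if such a set exists.
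\end{df}

Bisimulations can be inverted and composed, so bisimilarity is an equivalence relation. It is preserved by composition with any functor defined on $\cA$.

A \emph{trace} is a d-path up to reparametrization, and $\vT(x,y)$ denotes the quotient space of traces from $x$ to $y$. Consider the category whose objects are the traces of $X$ and whose morphisms $f\to f'$ are the factorizations $f'=\alpha*f*\beta$. For $n\geq1$, the \emph{natural homology} $\vH_n(X)$ is the functor on this category that sends a trace from $x$ to $y$ to $H_{n-1}(\vT(x,y);\Z)$ \cite{DGG}. Other coefficients are treated in the same way.

If $X$ is the realization of a finite pre-cubical set, then the projections $\vP(x,y)\to\vT(x,y)$ are weak homotopy equivalences \cite{RTrace}. Relate each trace to the pair of its endpoints, by the resulting isomorphism in homology. This is a bisimulation between $\vH_n(X)$ and
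\[
H_{n-1}\circ\vP:\cE(X)\longrightarrow\mathbf{Ab}.
\]
From now on, we work with the latter diagram.

\section{Stable components of pairs}\label{s:Components}

Fix a finite pre-cubical set $K$ with no loops, and put $X=|K|$. Let $G$ be the group of increasing homeomorphisms of $[0,1]$. Its elements fix $0$ and $1$, so $G$ acts on $X$ by invertible d-maps:
\[
g[c;s_1,\dots,s_m]=[c;g(s_1),\dots,g(s_m)].
\]
The orbit of a pair $(x,y)$ will be called its \emph{type}. It is determined by the carriers of $x$ and $y$ and by the equalities and inequalities that hold among all the coordinates of these two points. Hence there are finitely many types.

\begin{df}
For pairs $p$ and $q$, we write $p\preceq q$ if there is an extension $p\to gq$ for some $g\in G$. The pairs lie in the same \emph{stable component} if $p\preceq q\preceq p$. We write $p\prec q$ if $p\preceq q$ and $q\not\preceq p$.
\end{df}

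The relation $\preceq$ is a preorder, and it depends only on types. Thus, starting anywhere in a stable component and extending far enough, one can reach every type of that component.

\begin{df}
The category $\cQ$ has the pairs of $X$ as objects. Its morphisms $p\to q$ are those morphisms $\vP(p)\to\vP(q)$ of $\hTop$ that have the form
\[
g_*^{-1}\circ\vP(e),\qquad g\in G,\quad e:p\to gq.
\]
\end{df}

These morphisms are closed under composition. For $e:p\to gq$ and $e':q\to hr$, formula (\ref{e:Natural}) gives
\[
h_*^{-1}\,\vP(e')\,g_*^{-1}\,\vP(e)=(gh)_*^{-1}\,\vP(ge'\circ e).
\]
Note that $\cQ$ contains all morphisms $\vP(e)$ and all isomorphisms $g_*:\vP(p)\to\vP(gp)$, and that $\cQ(p,q)\neq\emptyset$ if and only if $p\preceq q$.

\begin{thm}\label{t:Components}
Every endomorphism in $\cQ$ is an identity. If $p$ and $q$ lie in the same stable component, then $\cQ(p,q)$ has exactly one element, and this element is an isomorphism.
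\end{thm}

The proof rests on the deformation argument from \cite[Section 5]{ZStable}. We state it for an arbitrary d-space, since it will be needed again in Section \ref{s:Loops}. Related statements hold for the homotopy flows of \cite{RInv}.

\begin{prp}\label{p:Slide}
Let $\Phi_u:Y\to Y$, $0\leq u\leq1$, be a homotopy through d-maps with $\Phi_0=\id$. Let $x,y\in Y$ be points such that $\alpha(u)=\Phi_u(x)$ and $\beta(u)=\Phi_{1-u}(y)$ are d-paths. Then the composition
\[
\vP(x,y)\xrightarrow{(\Phi_1)_*}\vP(\Phi_1x,\Phi_1y)\xrightarrow{\vP(\alpha,\beta)}\vP(x,y)
\]
is homotopic to the identity.
\end{prp}
\begin{proof}
Put $\alpha_u(t)=\alpha(ut)$ and $\beta_u(t)=\beta(1-u+ut)$. These are d-paths from $x$ to $\Phi_ux$ and from $\Phi_uy$ to $y$, respectively. The maps $\omega\mapsto\alpha_u*(\Phi_u\circ\omega)*\beta_u$ form a homotopy of self-maps of $\vP(x,y)$. For $u=1$ we get the composition in question. For $u=0$ we get concatenation with constant paths, which is homotopic to the identity.
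\end{proof}

\begin{prp}\label{p:Return}
If $e:p\to gp$ is an extension and $g\in G$, then $\vP(e)=g_*$ in $\hTop$.
\end{prp}
\begin{proof}
Write $gp=(x,y)$ and $h=g^{-1}$. The extension $e$ is represented by d-paths $\alpha'$ from $x$ to $hx$ and $\beta'$ from $hy$ to $y$. The points $x$ and $hx$ have the same carrier. By Proposition \ref{p:Convex}, $\vP(x,hx)$ is the space of non-decreasing paths from $x$ to $hx$ in an open cube. In particular, it is convex, and $s\leq h(s)$ for every coordinate $s$ of $x$. Similarly, $\vP(hy,y)$ is convex, and $h(t)\leq t$ for every coordinate $t$ of $y$.

The functions $h_u=(1-u)\id+uh$ belong to $G$ and define a homotopy of $X$ through d-maps. By the inequalities above, $\alpha(u)=h_ux$ and $\beta(u)=h_{1-u}y$ are d-paths. By convexity, they are homotopic to $\alpha'$ and $\beta'$, so they represent $e$. Proposition \ref{p:Slide} now gives $\vP(e)\circ h_*=\id$.
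\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Components}]
An endomorphism of $p$ has the form $g_*^{-1}\vP(e)$ with $e:p\to gp$, so it is the identity by Proposition \ref{p:Return}. If $p\preceq q\preceq p$, choose $f'\in\cQ(q,p)$. For every $f\in\cQ(p,q)$, both $f'f$ and $ff'$ are identities. Hence $f$ is the inverse of $f'$.
\end{proof}

\section{The finite model}

We keep the notation of the previous section. The goal is to replace the diagram of path spaces by a finite one, in such a way that an algorithm never has to evaluate the maps $g_*$.

\begin{thm}\label{t:Model}
There is an algorithm that, given a finite pre-cubical set $K$ with no loops, computes a finite poset $T$ and a functor $D$ from $T$ to simplicial sets with finitely many non-degenerate simplices, such that $|D|:T\to\hTop$ is bisimilar to $\vP:\cE(|K|)\to\hTop$.
\end{thm}

Put $N=2\dim K+1$. We say that a pair has \emph{level $k$} if both its points are vertices of $\sd_{N^k}K$. An extension has \emph{level $k$} if it is represented by two edge paths of $\sd_{N^k}K$. By consequence (a) of Theorem \ref{t:Chains}, every extension between pairs of level $k$ has level $k$.

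\begin{prp}\label{p:Grid}
\begin{enumerate}[\normalfont (a)]
\item Every type contains a pair of level $1$.
\item Let $p$ have level $k$ and let $f\in\cQ(p,q)$. Then $f=g_*^{-1}\vP(e)$ for some $g\in G$ and some extension $e:p\to gq$ of level $k+1$.
\end{enumerate}
\end{prp}
\begin{proof}
A pair has at most $N-1$ coordinates, and between two consecutive points of $N^{-k}\Z$ there are $N-1$ points of $N^{-k-1}\Z$. Therefore, every pair can be moved to a pair of level $k+1$ by an element of $G$ that fixes $N^{-k}\Z\cap[0,1]$ pointwise. For $k=0$, this is (a).

For (b), write $f=h_*^{-1}\vP(e')$ with $e':p\to hq$. Choose $h'\in G$ such that $h'p=p$ and $h'hq$ has level $k+1$. By Theorem \ref{t:Components}, $h'_*$ is the identity on $\vP(p)$. So (\ref{e:Natural}) gives $\vP(h'e')=h'_*\vP(e')$, and we can take $g=h'h$ and $e=h'e'$.
\end{proof}

\begin{df}
The elements of $T$ are the sequences
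\[
\nu=(p_1\xrightarrow{e_1}p_2\xrightarrow{e_2}\cdots\xrightarrow{e_{k-1}}p_k),\qquad k\geq1,
\]
where $p_i$ is a pair of level $i$, $e_i$ is a pair of edge paths of $\sd_{N^{i+1}}K$ extending $p_i$ to $p_{i+1}$, and $p_1\prec p_2\prec\dots\prec p_k$. We write $\nu\leq\nu'$ if $\nu$ is an initial segment of $\nu'$, and we put $p(\nu)=p_k$. Taking the last pair and composing the extensions defines a functor $p(-):T\to\cE(X)$.
\end{df}

\begin{prp}\label{p:Computable}
The poset $T$ is finite. One can compute $T$, together with a functor $D$ as in Theorem \ref{t:Model} such that $|D|$ is isomorphic to $\vP\circ p(-):T\to\hTop$.
\end{prp}
\begin{proof}
Each subdivision of $K$ is finite and has no loops, so it has finitely many edge paths, and they can be listed. In particular, we can list the pairs of any given level. Let $\ell$ be the number of pairs of level $1$. The pairs occurring in an element of $T$ have different types, so there are at most $\ell$ of them, by Proposition \ref{p:Grid}.(a). Hence $T$ is finite.

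To list $T$, it remains to decide whether $p\preceq q$ for given pairs $p$ and $q$ of level $k$. By Proposition \ref{p:Grid}.(b), this holds if and only if some extension of level $k+1$ leads from $p$ to a pair of the same type as $q$. This is a finite check.

All points and edge paths occurring in $T$ are vertices and edge paths of $K'=\sd_{N^\ell}K$. For $p(\nu)=(x,y)$, let $D(\nu)$ be the nerve of $\Ch(K';x,y)$, and let the morphisms of $T$ act by attaching the given edge paths at both ends. The claim follows from consequences (b) and (c) of Theorem \ref{t:Chains}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Model}]
By Proposition \ref{p:Computable}, it suffices to find a bisimulation between $\vP$ and $\vP\circ p(-)$. Let $B$ consist of the triples $(q,\eta,\nu)$ such that $q$ and $p(\nu)$ lie in the same stable component and $\eta$ is the unique element of $\cQ(q,p(\nu))$. Every $\nu$ occurs in $B$, with $q=p(\nu)$. Every pair $q$ occurs in $B$, by Proposition \ref{p:Grid}.(a). Fix $(q,\eta,\nu)\in B$, and let $k$ be the number of pairs in $\nu$.

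Consider an extension $e:q\to q'$, and put $f=\vP(e)\eta^{-1}\in\cQ(p(\nu),q')$. If $q'$ lies in the component of $p(\nu)$, then $f$ is invertible in $\cQ$. In this case, we answer $e$ by the identity of $\nu$ and the triple $(q',f^{-1},\nu)$; indeed, $f^{-1}\vP(e)=\eta$. Otherwise $p(\nu)\prec q'$. By Proposition \ref{p:Grid}.(b), $f=g_*^{-1}\vP(e')$ for an extension $e':p(\nu)\to gq'$ of level $k+1$. Append to $\nu$ a pair of edge paths representing $e'$, and call the result $\nu'$. Then $(q',g_*,\nu')\in B$ and $g_*\vP(e)=\vP(e')\eta$. This proves condition (b) of Definition \ref{d:Bisim}.

Now consider $\nu\leq\nu'$, with the associated extension $e':p(\nu)\to p(\nu')$. The morphism $\vP(e')\eta$ belongs to $\cQ(q,p(\nu'))$, so it equals $g_*^{-1}\vP(e)$ for some extension $e:q\to gp(\nu')$. The extension $e$ and the triple $(gp(\nu'),g_*^{-1},\nu')\in B$ satisfy condition (c).
\end{proof}

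\section{Bisimilarity of finite diagrams}\label{s:Diagrams}

In this section, finitely generated abelian groups are given by presentations, and homomorphisms are given by integer matrices.

\begin{thm}\label{t:Diagrams}
There is an algorithm that decides whether two diagrams of finitely generated abelian groups over finite posets are bisimilar.
\end{thm}

We will reduce the question to finitely many isomorphism problems, in the spirit of the matrix equations of \cite{DubutBis}. These problems ask about orbits of arithmetic groups, and so they are much more special than general Diophantine equations. Let $\GL_r(\Z,m)$ be the kernel of $\GL_r(\Z)\to\GL_r(\Z/m)$. The following is the case of the orbit algorithm of Grunewald and Segal in which $\GL_r$ acts on tuples of matrices by conjugation.

\begin{thm}[{\cite[Algorithm A]{GS}}]\label{t:GS}
Given $m\geq1$ and integer $r\times r$ matrices $a_1,\dots,a_k,a'_1,\dots,a'_k$, one can decide whether there is $\gamma\in\GL_r(\Z,m)$ such that $\gamma a_i\gamma^{-1}=a_i'$ for all $i$.
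\end{thm}

The next proposition is a standard consequence. We include the proof because homology groups may have torsion.

\begin{prp}\label{p:Iso}
One can decide whether two representations of a finite quiver in finitely generated abelian groups are isomorphic.
\end{prp}
\begin{proof}
Let $A$ be the direct sum of the groups of the first representation. Let $\varphi_1,\dots,\varphi_k$ be the endomorphisms of $A$ given by the projections onto the summands and by the arrows. Define $A'$ and $\varphi_i'$ in the same way. An isomorphism of representations is the same as an isomorphism $\eta:A\to A'$ with $\eta\varphi_i=\varphi_i'\eta$ for all $i$.

Using the Smith normal form, we either find that $A\not\cong A'$, or identify both groups with $\Z^r\oplus E$, where $E$ is finite of exponent $m$. Write
\[
\varphi_i=\begin{pmatrix}a_i&0\\ b_i&c_i\end{pmatrix},\qquad
\varphi'_i=\begin{pmatrix}a'_i&0\\ b'_i&c'_i\end{pmatrix},\qquad
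\eta=\begin{pmatrix}w&0\\ u&v\end{pmatrix},
\]
where $w\in\GL_r(\Z)$, $u\in\operatorname{Hom}(\Z^r,E)$ and $v\in\operatorname{Aut}(E)$ are unknown. The conditions on $\eta$ become
\[
wa_i=a_i'w,\qquad ua_i+vb_i=b_i'w+c_i'u,\qquad vc_i=c_i'v.
\]
There are finitely many choices of $u$ and $v$, and the last two conditions depend on $w$ only modulo $m$. Representatives $w_0$ of the finitely many cosets of $\GL_r(\Z,m)$ can be computed from the standard generators of $\GL_r(\Z)$. For each triple $(u,v,w_0)$ that satisfies the last two conditions, put $w=\gamma w_0$ with $\gamma\in\GL_r(\Z,m)$. The first condition now reads $\gamma(w_0a_iw_0^{-1})\gamma^{-1}=a_i'$, and Theorem \ref{t:GS} applies.
\end{proof}

Fix diagrams $F$ and $F'$ over non-empty finite posets $C$ and $C'$; the case of an empty poset is trivial.

\begin{df}
A \emph{strategy} is a rooted forest $S$, with nodes labeled by elements of $C\times C'$, such that:
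\begin{enumerate}[\normalfont (a)]
\item the roots are indexed by $C\sqcup C'$;
\item the children of a node labeled $(c,c')$ are indexed by $C_{>c}\sqcup C'_{>c'}$, and their labels are $\geq(c,c')$;
\item the label of a node indexed by $b\in C$ has first entry $b$, and the label of a node indexed by $b'\in C'$ has second entry $b'$.
\end{enumerate}
\end{df}

Regard $S$ as a quiver, with an arrow from each node to each of its children. The two entries of the labels define representations $F_S$ and $F'_S$ of this quiver.

\begin{prp}\label{p:Strategy}
The diagrams $F$ and $F'$ are bisimilar if and only if $F_S\cong F'_S$ for some strategy $S$.
\end{prp}
\begin{proof}
Let $(\eta_s)_{s\in S}$ be an isomorphism $F_S\to F'_S$. Take the triples $(c,\eta_s,c')$, where $(c,c')$ is the label of $s$. The roots provide condition (a) of Definition \ref{d:Bisim}. The children of $s$ provide conditions (b) and (c) for non-identity morphisms, and identities are answered by identities.

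Conversely, let $B$ be a bisimulation. For each element of $C\sqcup C'$, choose a triple of $B$ in which it occurs, and make this triple a root. Given a node with a triple $(c,\eta,c')$ and an element of $C_{>c}\sqcup C'_{>c'}$, choose the answer supplied by $B$, and make it a child. The labels increase strictly, so the process stops. We obtain a strategy, and the chosen maps $\eta$ form an isomorphism $F_S\to F'_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Diagrams}]
The labels increase strictly along each branch of a strategy, so a branch has fewer than $|C|+|C'|$ nodes. Hence there are finitely many strategies, and they can be listed. Apply Proposition \ref{p:Iso} to each of them, and use Proposition \ref{p:Strategy}.
\end{proof}

\begin{thm}\label{t:Main}
There is an algorithm that, given $n\geq1$ and finite pre-cubical sets $K$ and $K'$ with no loops, decides whether $\vH_n(|K|)$ and $\vH_n(|K'|)$ are bisimilar. The same holds with coefficients in any finitely generated abelian group.
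\end{thm}
\begin{proof}
Compute the models $D$ and $D'$ of Theorem \ref{t:Model}. The two natural homologies are bisimilar to $H_{n-1}\circ D$ and $H_{n-1}\circ D'$, respectively. These diagrams can be computed from the normalized chain complexes, and Theorem \ref{t:Diagrams} applies to them.
\end{proof}

\begin{rem}
One can also treat all degrees at once, by asking for a bisimulation of diagrams of graded groups. The models have homology in finitely many degrees, so it is enough to add the projections onto the homogeneous parts to the endomorphisms $\varphi_i$ in Proposition \ref{p:Iso}. For real or rational coefficients, combine Theorem \ref{t:Model} with the algorithm of \cite{DubutBis}.
\end{rem}

\section{Pre-cubical sets with loops}\label{s:Loops}

For $n\geq2$, the natural homology $\vH_n(X)$ of a non-empty d-space is bisimilar to that of a point if and only if all its groups are zero. We show that even this special case is hard.

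\begin{thm}\label{t:Lower}
Fix $n\geq2$, and consider the problem whether $\vH_n(|K|)$ is bisimilar to the natural homology of a point.
\begin{enumerate}[\normalfont (a)]
\item For finite pre-cubical sets $K$, the problem is undecidable.
\item For finite pre-cubical sets $K$ with no loops, the problem is PSPACE-hard.
\end{enumerate}
If $n=2$, both statements hold already for $2$--dimensional $K$.
\end{thm}

\subsection*{Machines}

By a \emph{machine} we mean a finite set of states $Q=Q_r\sqcup Q_l$, a finite alphabet $\Sigma$, and a partial function $\delta:Q\times\Sigma\to Q\times\Sigma$. A \emph{configuration of length $j$} is a word $uqv$ with $q\in Q$, $u,v\in\Sigma^*$ and $|uv|=j$. The \emph{moves} are
\begin{align*}
u\,q\,a\,v&\longrightarrow u\,b\,q'\,v&&\text{if $q\in Q_r$ and $\delta(q,a)=(q',b)$,}\\
u\,b\,q'\,v&\longrightarrow u\,q\,a\,v&&\text{if $q'\in Q_l$ and $\delta(q',b)=(q,a)$.}
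\end{align*}
A configuration is \emph{periodic} if a non-empty sequence of moves leads from it back to itself. Let $\Gamma_j$ be the graph whose vertices are the configurations of length $j$ and whose edges are the moves. At most one edge leaves each vertex, so every cycle in $\Gamma_j$ is a directed cycle. Hence $\Gamma_j$ is a forest if and only if there is no periodic configuration of length $j$.

\begin{prp}\label{p:Machine}
From a deterministic one-tape Turing machine $M$, one can construct in polynomial time a machine $M'$ with the following properties.
\begin{enumerate}[\normalfont (a)]
\item If $M'$ has a periodic configuration, then $M$ accepts the empty input.
\item If $M$ accepts the empty input within $s$ cells and fewer than $2^s$ steps, then $M'$ has a periodic configuration of length $s+2$.
\end{enumerate}
\end{prp}
\begin{proof}
We take the tape of $M$ to be one-sided, and its initial state to be non-accepting. The alphabet of $M'$ consists of work symbols and of two markers $\vdash$ and $\dashv$, which are never written or erased. A work symbol has three tracks: a cell of a configuration of $M$, a binary digit, and a scratch field.

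The machine $M'$ makes \emph{tours}. In a tour, it moves right over work symbols until it has crossed $\dashv$, steps back over $\dashv$, moves left over work symbols until it has crossed $\vdash$, and steps back over $\vdash$. On any other symbol it has no move. The state at the beginning of a tour records only which of the following two kinds the tour has.
\begin{itemize}
\item A \emph{simulating} tour performs one step of $M$ on the first track. On the way right, it copies the first track of each cell into the scratch field of the next cell. On the way left, it remembers the previous cell, so it knows three consecutive old symbols and can write the new one. It also adds $1$ to the binary number on the second track. It has no move if the number overflows, if the three symbols are ill-formed, or if $M$ leaves the available cells or halts without accepting. The next tour is resetting if an accepting state has just been written, and simulating otherwise.
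\item A \emph{resetting} tour writes the initial configuration of $M$, sets the number to zero, and clears the scratch fields. The next tour is simulating.
\end{itemize}

A periodic run moves in both directions, so it consists of complete tours, all between the same two markers. Simulating tours increase the number on the second track, so some tour is resetting. From that tour until the next resetting tour, $M'$ follows the computation of $M$ on the empty input. This computation must therefore reach an accepting state, which proves (a). Under the assumption of (b), the configuration obtained by resetting $s$ cells between two markers recurs after the next resetting tour.
\end{proof}

\subsection*{The pre-cubical set of a machine}

Fix a machine $(Q,\Sigma,\delta)$. The pre-cubical set $W$ has two vertices $L$ and $R$. For each $a\in\Sigma$, it has \emph{tape edges} $a_L$ and $a_R$, which are loops at $L$ and at $R$. For each $q\in Q$, it has a \emph{head edge} $q$ from $L$ to $R$. Every defined value of $\delta$ exchanges two words $qa$ and $bq'$, in one direction or the other. For each such value, $W$ has a square $\sigma$ with
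\[
d^0_1\sigma=q,\qquad d^1_1\sigma=q',\qquad d^0_2\sigma=b_L,\qquad d^1_2\sigma=a_R.
\]
We call the first coordinate of a square its tape coordinate, and the second its head coordinate.

Let $\widetilde W$ have the cubes $(c,i)$, where $c$ is a cube of $W$ and $i\in\Z$. Faces are taken as in $W$, except that taking the upper face in the tape direction replaces $i$ by $i+1$. There are two continuous functions
\[
\tau:|\widetilde W|\to\R,\qquad\theta:|\widetilde W|\to[0,1].
\]
The function $\tau$ equals $i$ plus the tape coordinate, if there is one. The function $\theta$ is the head coordinate; it equals $0$ over $L$ and the edges $a_L$, and $1$ over $R$ and the edges $a_R$. Both functions are non-decreasing along d-paths. Every edge increases $\tau+\theta$ by $1$, so $\widetilde W$ has no loops. Let $W_m\subseteq\widetilde W$ be the finite pre-cubical subset on which $0\leq\tau\leq m$.

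\begin{prp}\label{p:Vertices}
The space of d-paths in $|\widetilde W|$ from $(L,i)$ to $(R,i+j)$, $j\geq0$, is weakly equivalent to $\Gamma_j$. All other path spaces between vertices are weakly equivalent to discrete spaces.
\end{prp}
\begin{proof}
We use Theorem \ref{t:Chains}. No cube leads from $R$ to $L$, and all head edges and squares lead from $L$ to $R$. Thus, a cube chain from $(L,i)$ to $(R,i+j)$ contains exactly one head edge or square, and its other cubes are tape edges. The chains with a head edge are the configurations of length $j$, and the chains with a square are the moves. Each move receives exactly two non-identity morphisms, one from each of its ends, and there are no others. So the nerve is the barycentric subdivision of $\Gamma_j$. Between any other two vertices, the cube chains consist of tape edges only, and the category is discrete.
\end{proof}

Natural homology involves all pairs of points, so we must also exclude homology between points that are not vertices.

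\begin{prp}\label{p:Points}
For every pair $(x,y)$ in $|\widetilde W|$, the space $\vP(x,y)$ is weakly equivalent to a discrete space or to $\Gamma_j$ with $j\leq\tau(y)-\tau(x)$.
\end{prp}
\begin{proof}
Suppose that $\tau(x)$ and $\tau(y)$ lie in the same interval $(i,i+1)$. Then all d-paths from $x$ to $y$ lie in $\tau^{-1}((i,i+1))$, which is the product of a directed open interval and a directed graph. Path spaces of the interval are convex. Path spaces of the graph are weakly equivalent to discrete spaces, by Theorem \ref{t:Chains} applied after making the endpoints vertices. So the claim holds in this case. The same argument applies if both $\theta(x)$ and $\theta(y)$ lie in $(0,1)$.

In the remaining case, there are continuous non-decreasing maps $h:\R\to\R$ and $g:[0,1]\to[0,1]$ that fix the integers and satisfy
\[
h(\tau(x))=\lceil\tau(x)\rceil,\quad h(\tau(y))=\lfloor\tau(y)\rfloor,\quad
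g(\theta(x))=\lceil\theta(x)\rceil,\quad g(\theta(y))=\lfloor\theta(y)\rfloor.
\]
In each cube, apply $(1-u)\id+uh$ to $\tau$ and $(1-u)\id+ug$ to $\theta$. These maps agree on common faces. They define a homotopy $\Phi_u$ of $|\widetilde W|$ through d-maps, which starts at the identity and fixes all vertices. The path $\alpha(u)=\Phi_ux$ is a d-path from $x$ to the final vertex $v$ of its carrier. The path $\beta(u)=\Phi_{1-u}y$ is a d-path to $y$ from the initial vertex $w$ of its carrier.

By Proposition \ref{p:Slide}, $\vP(\alpha,\beta)\circ(\Phi_1)_*$ is homotopic to the identity of $\vP(x,y)$. The other composition sends $\omega\in\vP(v,w)$ to $\Phi_1\alpha*\Phi_1\omega*\Phi_1\beta$. The paths $\Phi_1\alpha$ and $\Phi_1\beta$ are directed loops, so they are constant. The maps $\omega\mapsto\Phi_u\omega$ then show that this composition is also homotopic to the identity. Hence $\vP(x,y)\simeq\vP(v,w)$. Since $\tau(w)-\tau(v)\leq\tau(y)-\tau(x)$, the claim follows from Proposition \ref{p:Vertices}.
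\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Lower}]
The map $|\widetilde W|\to|W|$ is a covering, and the lifts of d-paths are d-paths. Therefore, every path space of $|W|$ is a disjoint union of path spaces of $|\widetilde W|$. Since $\tau$ is monotone, the path spaces of $|W_m|$ are also path spaces of $|\widetilde W|$. Propositions \ref{p:Vertices} and \ref{p:Points} give the following alternative. If the machine has no periodic configuration, then all path spaces of $|W|$ are weakly equivalent to discrete spaces. Otherwise, some path space of $|W|$ has non-zero $H_1$. The same holds for $|W_m|$ and periodic configurations of length at most $m$.

Let $n=2$, and apply the construction to the machine $M'$ of Proposition \ref{p:Machine}. Then $\vH_2(|W|)$ vanishes if and only if $M$ does not accept the empty input. This proves (a).

For (b), fix a deterministic Turing machine that decides a PSPACE-complete language in polynomial space. Given an input, let $M$ write this input and then run the fixed machine. Choose $s$, polynomial in the length of the input, such that $M$ uses at most $s$ cells and fewer than $2^s$ steps. The pre-cubical set $W_{s+2}$ has no loops and can be constructed in polynomial time. Its natural homology in degree $2$ vanishes if and only if the input is rejected. Since PSPACE is closed under complements, (b) follows.

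Let $n\geq3$. Replace $W$ and $W_{s+2}$ by their tensor products with the boundary $\partial\square^n$ of the $n$--cube. This creates no loops in the second case. The realization of a tensor product is the product of the realizations, so the path spaces are multiplied by those of $|\partial\square^n|$. By \cite[Section 7]{ZStable}, each of the latter is empty, contractible, or homotopy equivalent to a sphere of dimension at most $n-2$, and $S^{n-2}$ occurs between the extreme vertices. By the K\"unneth formula and the alternative above, $\vH_n$ of the product vanishes if and only if $\vH_2$ of the first factor does.
\end{proof}

\section{Examples and final remarks}

\subsection*{Stable path spaces}

\begin{exa}
Let $a$ and $b$ be cubes of a finite pre-cubical set with no loops, and suppose that $U_a\times U_b$ contains a pair. Consider the pairs $(x,y)\in U_a\times U_b$ in which every coordinate of $x$ is smaller than every coordinate of $y$. From any pair of $U_a\times U_b$, we can reach each type of this kind, by moving $x$ close to the initial vertex of $a$ and $y$ close to the final vertex of $b$. The inequalities persist under further extensions within the two open cubes. Hence these pairs form a single stable component, which is the greatest one in $U_a\times U_b$. Its path space is the stable path space from $U_a$ to $U_b$ of \cite{ZStable}.

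In (\ref{e:Dubut}), for $a=A$ and $b=D$, this component has $H_0=\Z^2$. The pairs with $x_1\leq y_1$ and $x_2>y_2$ have $H_0=\Z$, so they lie in smaller components. Natural homology depends on these smaller components too.
\end{exa}

\subsection*{Integer coefficients}

Bisimilarity of diagrams over $\Z$ cannot be tested by passing to fields or to finite rings.

\begin{exa}
For $a\in\{1,2\}$, let $F_a$ be the diagram
\[
\Z\xleftarrow{\ \lambda\ }\Z^2\xrightarrow{\ \mu_a\ }\Z,\qquad\lambda(z_1,z_2)=z_1,\quad\mu_a(z_1,z_2)=az_1+5z_2.
\]
If $5$ is invertible in a commutative ring $k$, then $(\lambda,\mu_a)$ is a basis of the dual of $k^2$ for both values of $a$. If $2$ is invertible in $k$, then $\mu_2(z_1,2z_2)=2\mu_1(z_1,z_2)$. In either case $F_1\otimes k\cong F_2\otimes k$. It follows that the two diagrams are isomorphic over every field and over every ring $\Z/m$.

A bisimulation over $\Z$ would give an automorphism of $\Z^2$ that carries $\{\pm\lambda,\pm\mu_1\}$ to $\{\pm\lambda,\pm\mu_2\}$. There is none, because $\mu_1\equiv\lambda$ and $\mu_2\not\equiv\pm\lambda$ modulo $5$.
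\end{exa}

\subsection*{Future work}

The following questions are not answered here.
\begin{itemize}
\item Complexity. We give no upper bound for the running time in Theorem \ref{t:Main}. Is the problem in PSPACE, at least for coefficients in a finite field?
\item Degree one. Is bisimilarity of $\vH_1$ decidable for finite pre-cubical sets with loops? The proof of Theorem \ref{t:Lower} relies on the vanishing of the whole diagram, which never happens in this degree.
\item Homotopy types. Theorem \ref{t:Model} holds in $\hTop$. Is bisimilarity in $\hTop$ decidable for finite pre-cubical sets with no loops, when all components of all path spaces are simply connected?
\end{itemize}

\end{document}
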